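# A short proof of the size-biased scaling limits of the inclusion process

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chleboun, Gabriel and Grosskinsky determined the scaling limits of the inclusion process on the complete graph with $L$ sites and diffusivity $d\to0$. The limit is a measure-valued diffusion if $dL$ converges, and a deterministic flow if $dL\to\infty$. We derive each theorem from one exact identity for the finite system. The first is a finite linear ODE for sampling probabilities. The second is a first-order transport equation, with an explicit remainder, for a generating function. The second identity also gives an error bound that is uniform in time and in the initial configuration.

## 1. The theorems

The inclusion process $\eta(t)$ lives on $\{\eta\in\mathbb N_0^L:\sum_x\eta_x=N\}$ and has generator
$$\mathfrak Lf(\eta)=\sum_{x\ne y}\eta_x(d+\eta_y)\,[f(\eta^{x,y})-f(\eta)],$$
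where $\eta^{x,y}$ is $\eta$ with one particle moved from $x$ to $y$. Put
$$\kappa=dL,\qquad \varepsilon=\frac\kappa N,\qquad \mu^\eta=\sum_x\frac{\eta_x}N\,\delta_{\eta_x/N},\qquad \hat\mu^\eta=\sum_x\frac{\eta_x}N\,\delta_{\varepsilon\eta_x}.$$
Limits are taken along a sequence of parameters $(N,L,d)$. Spaces of measures carry the weak topology, $\Rightarrow$ denotes convergence in law, and initial states may be random. We write $\|\cdot\|$ for the supremum norm and $Bh=(zh)'$.

**Finite regime.** Let $E$ be the set of measures $\mu^{(p)}=(1-\sum_ip_i)\delta_0+\sum_ip_i\delta_{p_i}$, where $p_1\ge p_2\ge\dots\ge0$ and $\sum_i p_i\le1$. For $\theta\ge0$ let
$$A_\theta h=(1-z)(Bh)'+\theta\,(Bh(0)-Bh).$$
On the span of the products $H(\mu)=\prod_r\mu(h_r)$ with $h_r\in C^3[0,1]$, define
$$\mathcal L_\theta H=\sum_r\mu(A_\theta h_r)\prod_{j\ne r}\mu(h_j)+\sum_{r\ne s}\big[\mu(Bh_r\,Bh_s)-\mu(Bh_r)\mu(Bh_s)\big]\prod_{j\ne r,s}\mu(h_j).$$

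**Theorem A.** *The closure of $\mathcal L_\theta$ generates a Feller process $(\mu_t)$ on $E$. If $N,L\to\infty$, $\kappa\to\theta\in[0,\infty)$ and $\mu^{\eta(0)}\Rightarrow\mu_0$, then $(\mu^{\eta(t)})_{t\ge0}\Rightarrow(\mu_t)_{t\ge0}$ in $D([0,\infty),E)$.*

**Infinite regime.** Let $\hat E$ be the space of probability measures on $[0,\infty]$, and let
$$\hat Ah=(Bh)'+Bh(0)-Bh,\qquad \hat{\mathcal L}H=\sum_r\mu(\hat Ah_r)\prod_{j\ne r}\mu(h_j).$$
The domain of $\hat{\mathcal L}$ is the span of the products $H$ in which each $h_r$ is constant or lies in $C_c^3[0,\infty)$. Functions are extended to $\infty$ by continuity.

**Theorem B.** *The closure of $\hat{\mathcal L}$ generates a Feller process $(\hat\mu_t)$ on $\hat E$, which is a deterministic flow. If $d\to0$, $\kappa\to\infty$, $\varepsilon\to0$ and $\hat\mu^{\eta(0)}\Rightarrow\hat\mu_0$, then $(\hat\mu^{\eta(t/\kappa)})_{t\ge0}\Rightarrow(\hat\mu_t)_{t\ge0}$ in $D([0,\infty),\hat E)$.*

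If $N/L\to\rho\in(0,\infty)$ and $d\to0$, then $\varepsilon\to0$. So these statements contain the two main theorems of [CGG], Theorems 1.1 and 1.2, including initial mass at $0$ and at $\infty$. They also cover the boundary densities discussed in [CGG, §4].

## 2. Previous proofs and what is new

Both theorems are due to Chleboun, Gabriel and Grosskinsky [CGG]. In each regime they Taylor-expand the generator, first on linear test functions and then on products. They combine this with a lemma showing that most sites are nearly empty, and apply the Trotter–Kurtz theorem. They construct the first limit through dissipativity and a Hille–Yosida argument, following [EK81]. For the second they invoke the Feller property of $\hat A$ and the existence theory of Fleming–Viot processes.

Gabriel [G] recovers the finite regime within a more general model, again through generator estimates. I know of no other proof of Theorem B.

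**This paper contributes the following.**

1. We prove both theorems by writing down the limit semigroups and comparing them directly with the particle system. The Taylor expansions of the generator, the lemma on nearly empty sites, Hille–Yosida, Trotter–Kurtz and Fleming–Viot theory all drop out. No result of [CGG] is used.
2. We obtain the explicit error bound of Proposition 3, which holds for all times and all initial configurations.
3. The limit $\theta\to\infty$ of [CGG, Theorem 1.6] follows without a further generator computation.

**Credit for ideas.** Identity (3) below is a form of the classical sampling consistency of the Moran model and the inclusion process [DK, CGR]. Exact triangular formulas were used to obtain diffusion limits of up-down chains, with fixed parameters, by Borodin and Olshanski [BO], Petrov [P], and Féray and Rivera-Lopez [FR]. Section 4 follows that idea, with observables for which the formula can be read off from the jump rates. The flow $u_t$ in Section 5 is the classical one for branching diffusions with immigration [KW]. The kernel $P_t$ is that of the Cox–Ingersoll–Ross diffusion with resetting identified in [CGG, §3.2].

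## 3. From transition functions to paths

We use two textbook facts.

* A dense subspace of the domain of the generator of a strongly continuous contraction semigroup is a core if the semigroup leaves it invariant [EK, Proposition 1.3.3].
* Let $K$ be a compact metric space, $Y^n$ càdlàg Markov processes on metric spaces, and $\pi_n$ continuous maps from these spaces to $K$. Let $T_t$ be a Feller semigroup on $C(K)$ such that
$$\sup_y\big|\mathbb E_yH(\pi_nY^n_t)-T_tH(\pi_ny)\big|\to0\tag{1}$$
for all $t\ge0$ and $H\in C(K)$. If $\pi_nY_0^n$ converges in law, then $\pi_nY^n$ converges in law in $D([0,\infty),K)$ to the Feller process with the limiting initial law [EK, Theorem 4.2.11].

The second fact is also the last step of both proofs in [CGG].

**Lemma 1.** *Let $\mathcal A\subset C(K)$ be a dense subspace containing $1$. Let $T_t:\mathcal A\to\mathcal A$ be a semigroup of positive linear maps with $T_t1=1$. Suppose that for each $H\in\mathcal A$ the limit $GH=\lim_{t\downarrow0}(T_tH-H)/t$ exists in $C(K)$ and (1) holds. Then the closure of $G$ generates a Feller process, and the convergence above holds.*

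*Proof.* Positivity and $T_t1=1$ make each $T_t$ a contraction. By density, $T_t$ extends to a Feller semigroup and (1) extends to $C(K)$. Apply the two facts. ∎

## 4. Proof of Theorem A

Weak convergence on $[0,1]$ is convergence of moments. For $m\ge2$ we have $\mu^{(p)}(z^{m-1})=\sum_ip_i^m$. This is continuous in $p$ for the product topology, because $p_i\le1/i$. Hence $E$ is compact.

Let $\mathbf m=(m_1,\dots,m_k)$ be an unordered, possibly empty, list of integers $\ge2$, with sum $|\mathbf m|$. Put
$$\varphi_{\mathbf m}(\mu)=\prod_r\mu(z^{m_r-1}).$$
The span $\mathcal A$ of these functions is dense in $C(E)$ by Stone–Weierstrass.

Let $\mathbf m^r$ be $\mathbf m$ with $m_r$ lowered by one, and deleted if it becomes $1$. Let $\mathbf m^{rs}$ be $\mathbf m$ with $m_r,m_s$ replaced by the single entry $m_r+m_s-1$. Define
$$(Q_{d,\kappa}v)_{\mathbf m}=\sum_rm_r\big[(m_r-1+d)\,v_{\mathbf m^r}-(m_r-1+\kappa)\,v_{\mathbf m}\big]+\sum_{r\ne s}m_rm_s\,(v_{\mathbf m^{rs}}-v_{\mathbf m}).$$
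Neither operation increases $|\mathbf m|$. We may therefore fix any $M$, restrict to $|\mathbf m|\le M$, and treat $Q_{d,\kappa}$ as a finite matrix.

For $m\ge2$ we have $Bz^{m-1}=mz^{m-1}$ and $A_\theta z^{m-1}=m(m-1)z^{m-2}-m(m-1+\theta)z^{m-1}$. Thus the vector $\varphi=(\varphi_{\mathbf m})$ satisfies
$$\mathcal L_\theta\varphi=Q_{0,\theta}\,\varphi.\tag{2}$$

**Step 1: the identity.** Let $N\ge M$. Label the particles of $\eta$ uniformly at random, and fix disjoint blocks of labels $I_1,\dots,I_k$ of sizes $m_1,\dots,m_k$. Let $C$ be the event that each block sits on a single site; different blocks may share a site. Put $F_{\mathbf m}(\eta)=\mathbb P(C)$. We claim that
$$\mathfrak LF=Q_{d,\kappa}F.\tag{3}$$

Let each particle jump to the site of each other particle at rate $1$, and to a uniformly chosen site at rate $\kappa$. The occupation numbers then form the inclusion process. By symmetry the labelling stays uniform given $\eta(t)$, so $\mathbb E_\eta F_{\mathbf m}(\eta(t))$ is the probability that $C$ holds at time $t$.

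Differentiate at $t=0$. Each move contributes its rate times the change in the probability of $C$. Only moves of a particle $i$ in some block $I_r$ matter:

| $i\in I_r$ jumps to | total rate | probability of $C$ afterwards | reason |
|---|---|---|---|
| another $j\in I_r$ | $m_r(m_r-1)$ | $F_{\mathbf m^r}$ | the constraint on $i$ disappears |
| $j\in I_s$, $s\ne r$ | $m_rm_s$ | $F_{\mathbf m^{rs}}$ | $I_r\setminus\{i\}$ and $I_s$ must share a site |
| $j$ in no block | $m_r(N-\lvert\mathbf m\rvert)$ | $F_{\mathbf m}$ | $j$ takes the role of $i$ |
| a uniform site | $m_r\kappa$ | $F_{\mathbf m^r}/L$ | $i$ must hit the site of $I_r\setminus\{i\}$ |

Summing and using $\kappa/L=d$ gives (3).

**Step 2: the limit.** By (3), $\mathbb E_\eta F(\eta(t))=e^{tQ_{d,\kappa}}F(\eta)$.

The number $\varphi_{\mathbf m}(\mu^\eta)=\prod_r\sum_x(\eta_x/N)^{m_r}$ is the probability of $C$ when the $|\mathbf m|$ particles are drawn *with* replacement. It differs from $F_{\mathbf m}(\eta)$ by at most the probability of a repeated draw, which is at most $M^2/N$. Since $Q_{d,\kappa}\to Q_{0,\theta}$, we get for each $t$
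$$\sup_\eta\big|\mathbb E_\eta\varphi(\mu^{\eta(t)})-e^{tQ_{0,\theta}}\varphi(\mu^\eta)\big|\to0.\tag{4}$$

**Step 3: conclusion.** Every $\mu^{(p)}\in E$ is a limit of measures $\mu^\eta$. Indeed, put $\lfloor Np_x\rfloor$ particles on each site $x\le L$ and spread the rest as evenly as possible. Then $|\eta_x/N-p_x|\le 1/L+1/N$, so for $m\ge2$
$$\sum_{x\le L}\big|(\eta_x/N)^m-p_x^m\big|\le m\Big(\frac1L+\frac1N\Big)\sum_{x\le L}\Big(\frac{\eta_x}N+p_x\Big)\to0.$$

Hence, by (4), if a linear combination $a\cdot\varphi$ is nonnegative on $E$, then so is
$$T_t(a\cdot\varphi):=a\cdot e^{tQ_{0,\theta}}\varphi.$$
Applying this to $\pm a$ shows that $T_t$ is well defined on $\mathcal A$. It is a positive semigroup, and $T_t1=1$. Its derivative at $0$ is $\mathcal L_\theta$ by (2), and (4) is (1). So Lemma 1 applies with $G=\mathcal L_\theta|_{\mathcal A}$.

Finally, each $h\in C^3[0,1]$ is a $C^2$-limit of polynomials, and along such a sequence $h$, $Bh$ and $A_\theta h$ converge uniformly. Thus $G$ and $\mathcal L_\theta$ have the same closure. ∎

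## 5. Proof of Theorem B

For $\lambda>0$ we use the test functions
$$e_\lambda(z)=e^{-\lambda z},\qquad g_\lambda(z)=\int_0^\lambda e_r(z)\,dr=\frac{1-e^{-\lambda z}}z,$$
both of which vanish at $\infty$. The numbers $\mu(g_\lambda)$ determine the Laplace transform of $\mu|_{[0,\infty)}$, and hence determine $\mu\in\hat E$. By Stone–Weierstrass, the algebra $\hat{\mathcal A}$ generated by $1$ and the maps $\mu\mapsto\mu(g_\lambda)$ is dense in $C(\hat E)$.

**Step 1: the limit flow.** Put $c=1-e^{-t}$ and $u_t(\lambda)=\lambda e^{-t}/(1+c\lambda)$. Then $u_0(\lambda)=\lambda$ and
$$\partial_tu_t=-u_t(1+u_t),\qquad 0<u_t\le\lambda e^{-t},\qquad\int_0^tu_s\,ds=\log(1+c\lambda).\tag{5}$$

Let $\Gamma_j$ be a sum of $j$ independent standard exponential variables. Let $\Pi$ be an independent Poisson variable of mean $ze^{-t}/c$. Define probability kernels on $[0,\infty]$ by $P_0=\mathrm{id}$ and
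$$P_t(z,\cdot)=c\,\mathrm{Law}(c\,\Gamma_1)+e^{-t}\,\mathrm{Law}(c\,\Gamma_{2+\Pi}),$$
where the last law is $\delta_\infty$ if $z=\infty$. Since $\mathbb Ee^{-\lambda c\Gamma_j}=(1+c\lambda)^{-j}$, we have
$$P_te_\lambda=\frac c{1+c\lambda}+\frac{e^{-t}}{(1+c\lambda)^2}\,e_{u_t(\lambda)}.$$
The second coefficient is $\partial_\lambda u_t$, so integrating in $\lambda$ gives
$$P_tg_\lambda=g_{u_t(\lambda)}+\int_0^tu_s(\lambda)\,ds.\tag{6}$$

Set $T_tH(\mu)=H(\mu P_t)$. These maps are positive and fix $1$. By (6) they preserve $\hat{\mathcal A}$, and they form a semigroup there because $u_t$ is a flow.

The map $\lambda\mapsto e_\lambda$ is norm-continuous on $(0,\infty)$, so (6) can be differentiated in norm. As $Bg_\lambda=\lambda e_\lambda$, we find
$$\partial_tP_tg_\lambda\big|_{t=0}=\lambda-\lambda(1+\lambda)e_\lambda=\hat Ag_\lambda.$$
By the product rule, the derivative $G$ of $T_t$ at $0$ exists on $\hat{\mathcal A}$ and is given by the formula for $\hat{\mathcal L}$.

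**Step 2: the identity.** Assume $d\le1\le\kappa\le N$ and $\varepsilon\lambda<1$. For fixed $\lambda$ this holds eventually. With $q=1-\varepsilon\lambda$, put
$$\Psi(\eta,\lambda)=\frac1\kappa\sum_x(1-q^{\eta_x}),\qquad\text{so that}\qquad\partial_\lambda\Psi=\sum_x\frac{\eta_x}N\,q^{\eta_x-1}\in[0,1].$$
In particular $0\le\Psi\le\lambda$. We have $\hat\mu^\eta(g_\lambda)=\kappa^{-1}\sum_x(1-e^{-\varepsilon\lambda\eta_x})$ and $|q^k-e^{-\varepsilon\lambda k}|\le k(\varepsilon\lambda)^2/2$. Therefore
$$|\Psi(\eta,\lambda)-\hat\mu^\eta(g_\lambda)|\le\varepsilon\lambda^2/2.\tag{7}$$

**Lemma 2.** *Under these assumptions,*
$$\kappa^{-1}\mathfrak L\Psi+\lambda(1+\lambda)\,\partial_\lambda\Psi=\lambda+R,\qquad |R|\le d\lambda^2+2\lambda/\kappa.$$

*Proof.* A site with $k$ particles gains one at rate $(N-k)(k+d)$, which raises its term in $\Psi$ by $\lambda q^k/N$. It loses one at rate $k(N-k+\kappa-d)$, which lowers its term by $\lambda q^{k-1}/N$. From $1-q=\varepsilon\lambda$ and $\varepsilon N=\kappa$,
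$$(N-k)(k+d)\,q-k(N-k+\kappa-d)=dNq-\kappa(1+\lambda)k+\varepsilon\lambda\,k(k+d).$$
Multiply by $\lambda q^{k-1}/(\kappa N)$, set $k=\eta_x$ and sum over $x$. Since $\sum_xq^{\eta_x}=L-\kappa\Psi$, this gives the identity with
$$R=-d\lambda\Psi+\lambda^2\sum_x\frac{\eta_x}N\cdot\frac{(\eta_x+d)\,q^{\eta_x-1}}N.$$
The first term is at most $d\lambda^2$ in absolute value. For $k\ge1$,
$$(k+d)q^{k-1}\le2kq^{k-1}\le\frac2{1-q}=\frac{2N}{\kappa\lambda},$$
so the second term lies in $[0,2\lambda/\kappa]$. ∎

**Step 3: following a characteristic.**

**Proposition 3.** *If $d\le1\le\kappa\le N$ and $0<\lambda<1/\varepsilon$, then for every $\eta$ and every $t\ge0$,*
$$\Big(\mathbb E_\eta\big|\hat\mu^{\eta(t/\kappa)}(g_\lambda)-(\hat\mu^\eta P_t)(g_\lambda)\big|^2\Big)^{1/2}\le\frac{3\lambda}{\sqrt\kappa}+(d+\varepsilon)\lambda^2.$$

*Proof.* For $0\le s\le t$ let $\xi_s=\eta(s/\kappa)$ and $v_s=u_{t-s}(\lambda)$. By (5), $\dot v_s=v_s(1+v_s)$ and $v_s\le\lambda e^{-(t-s)}$. Dynkin's formula for $\Psi(\xi_s,v_s)$ and Lemma 2 give
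$$\Psi(\xi_t,\lambda)-\Psi(\eta,u_t(\lambda))-\int_0^tv_s\,ds=\int_0^tR(\xi_s,v_s)\,ds+W_t,$$
where $(W_s)_{s\le t}$ is a martingale started at $0$.

By (6) and (7), the left side is within $\varepsilon\lambda^2$ of the difference we want to bound. The integral on the right is at most $d\lambda^2/2+2\lambda/\kappa$ in absolute value.

The chain $\xi$ jumps at total rate at most $N(N+\kappa)/\kappa\le2N^2/\kappa$. A jump at time $s$ changes $\Psi(\cdot,v_s)$ by a difference of two numbers in $[0,v_s/N]$. Hence
$$\mathbb EW_t^2\le\frac2\kappa\int_0^tv_s^2\,ds\le\frac{\lambda^2}\kappa.$$
Adding the three bounds proves the claim. ∎

The factors $\mu(g_\lambda)$ are bounded, so Proposition 3 gives (1) for their products, and thus on $\hat{\mathcal A}$. Lemma 1 now yields convergence to $\hat\mu_t=\hat\mu_0P_t$, the Feller process generated by the closure of $G$.

**Step 4: matching the domains.** It remains to check that $G$ and $\hat{\mathcal L}$ have the same closure. They are given by the same formula. So it suffices to approximate each $g_\lambda$ by $C_c^3$ functions, and each $C_c^3$ function by linear combinations of the $g_\lambda$, in the norm $\|h\|+\|\hat Ah\|$. Since $h(z)$ is the average of $Bh$ over $[0,z]$,
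$$\|h\|+\|\hat Ah\|\le3\|Bh\|+\|(Bh)'\|.$$
We therefore only need to approximate $Bh$ in $C^1$.

* Let $\chi$ be smooth, compactly supported and equal to $1$ on $[0,1]$. Then $B(\chi(z/n)g_\lambda)=\big(\chi(z/n)(1-e^{-\lambda z})\big)'$ tends to $Bg_\lambda$ in $C^1$ as $n\to\infty$.
* If $h\in C_c^3$, then $w\mapsto Bh(-\log w)$ is $C^1$ on $[0,1]$ and vanishes near $0$. It is thus a $C^1$-limit of polynomials $\sum_{j\ge1}a_jw^j$. Substituting $w=e^{-z}$ shows that $Bh$ is a $C^1$-limit of the functions $\sum_ja_je_j=B\big(\sum_ja_jg_j/j\big)$.

This proves Theorem B. ∎

## 6. A by-product: infinite mutation rate

Let $\mu^\theta$ be the process of Theorem A, and let $S_\theta:E\to\hat E$ be the push-forward under $z\mapsto\theta z$.

**Corollary** ([CGG, Theorem 1.6]). *If $S_\theta\mu_0^\theta\Rightarrow\hat\mu_0$ as $\theta\to\infty$, then $(S_\theta\mu^\theta_{t/\theta})_{t\ge0}\Rightarrow(\hat\mu_0P_t)_{t\ge0}$ in $C([0,\infty),\hat E)$.*

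*Proof.* Fix $\theta\ge1$ and $\mu\in E$. Take $N=L\to\infty$ and $d=\theta/L$, and choose $\eta$ with $\mu^\eta\to\mu$ as in Section 4. Then $\hat\mu^\eta=S_\theta\mu^\eta$.

A jump changes $\mu^\eta(z^{m-1})$ by at most $m/N$. A Skorokhod limit of processes with uniformly vanishing jumps is continuous, so $\mu^\theta$ has continuous paths. By Theorem A, Proposition 3 passes to the limit:
$$\mathbb E_\mu\big|(S_\theta\mu^\theta_{t/\theta})(g_\lambda)-(S_\theta\mu)(P_tg_\lambda)\big|^2\le9\lambda^2/\theta.$$
This bound is uniform in $\mu$, so it gives (1) on $\hat{\mathcal A}$ for $Y^\theta_t=\mu^\theta_{t/\theta}$ and $\pi_\theta=S_\theta$. Lemma 1 gives convergence in $D$. All paths are continuous, so the convergence holds in $C$. ∎
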